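\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Don}{\operatorname{Don}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\eps}{\epsilon}
\newcommand{\ul}{\underline}

\begin{document}

\title{Composition of Lagrangian correspondences via constant quilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wehrheim and Woodward that a pair of monotone Lagrangian correspondences is isomorphic to its embedded geometric composition, so that the associated functors compose. The isomorphism and its inverse are represented by the minima of a Morse function on the composed correspondence, and their products count only constant quilts. The proof works over the integers and uses neither strip shrinking nor degenerate ends.
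\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lagrangian submanifolds of products of symplectic manifolds were proposed by Weinstein \cite{We} as the morphisms of a category, in which they are composed like relations. For $L_{01}\subset M_0^-\times M_1$ and $L_{12}\subset M_1^-\times M_2$, the \emph{geometric composition} $L_{01}\circ L_{12}$ is the image of $L_{01}\times_{M_1}L_{12}$ in $M_0^-\times M_2$. It is called \emph{embedded} if the fiber product is transverse and projects injectively. The projection is then an embedding.

Wehrheim and Woodward \cite{WW} showed that Floer theory respects this operation. They attach to a monotone correspondence a functor $\Phi(L_{01}):\Don^\#(M_0)\to\Don^\#(M_1)$ of extended Donaldson-Fukaya categories. Their main result is that, for embedded compositions,
\begin{equation}\label{eq:functors}
\Phi(L_{01})\circ\Phi(L_{12})\cong\Phi(L_{01}\circ L_{12}),
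\end{equation}
up to a shift of relative spin structures in the non-spin case. Behind \eqref{eq:functors} lies a stronger statement about the concatenation $\#$ of correspondences: in the category $\Don^\#(M_0,M_2)$,
\begin{equation}\label{eq:objects}
L_{01}\#L_{12}\;\cong\;\Delta_{M_0}\#(L_{01}\circ L_{12})\;\cong\;(L_{01}\circ L_{12})\#\Delta_{M_2}.
\end{equation}

Two methods of proof are known. The original one \cite{WWs}, extended to chain level in \cite{MWW}, shrinks the strip mapping to $M_1$ to width zero. It requires uniform estimates in an adiabatic limit and the exclusion of figure eight bubbles. Lekili and Lipyanskiy \cite{LL} found a simpler route to the resulting isomorphism of Floer cohomology groups, which they carried out in characteristic two. They let the three seams $L_{01}$, $L_{12}$, $L_{01}\circ L_{12}$ meet at a \emph{Y-end}. This end is degenerate, so the moduli space needs its own exponential decay, weighted Fredholm theory, transversality, index computation and compactness. Their method was taken up by Gao \cite{Ga} for wrapped Floer theory, and by Fukaya \cite{Fu}, with virtual techniques, for unobstructed immersed correspondences.

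In this paper we prove \eqref{eq:functors} and \eqref{eq:objects} under the hypotheses of \cite{WW}, with integer coefficients, using only the cylinder, cap and pair of pants that define the category. Let $A$ and $B$ be two sides of \eqref{eq:objects}, and perturb by a Morse function on $L_{01}\circ L_{12}$. Then all four complexes $CF(X,Y)$ with $X,Y\in\{A,B\}$ are generated by its critical points. Suppose for the moment that there is a single local minimum $p$. We show that
\[
1_A=\pm p,\qquad 1_B=\pm p,\qquad p\circ p=\pm p,\qquad \partial p=0,
\]
where the product is taken in either order between $CF(A,B)$ and $CF(B,A)$. Hence $p$ is an isomorphism. The first three equations hold because monotonicity leaves only the constant solution (Section~\ref{sec:products}). The last one reduces to the fact that $H^0$ of a manifold is nonzero (Section~\ref{sec:cocycles}).

The closest earlier work is \cite{LL}. From it we take the role of the clean intersection, the principle that the constant quilts carry the isomorphism, and the use of Stokes' theorem to show that their linearizations are injective. The fundamental class of the clean intersection is also central in \cite{Fu}. The equation $\partial p=0$ is the lowest degree case of Po\'zniak's description of local Floer cohomology \cite{Po} (see \cite{Sch} for signs), for which we give a direct argument. Representing an identity by a unique extremum is a standard device \cite{BC}, and our Hamiltonian terms are those of \cite{AS}. The formal passage from \eqref{eq:objects} to \eqref{eq:functors} follows \cite{WW}.

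\section{Categories of Lagrangian correspondences}\label{sec:background}

We fix $\tau\ge0$ and make the same standing assumptions as \cite{WW}. We write $\omega(u)$ for the symplectic area of a map $u$.

\begin{itemize}
\item[\bf(M):] Each symplectic manifold satisfies $[\omega]=\tau c_1$. It is compact if $\tau>0$, and has bounded geometry as in \cite{Se} if $\tau=0$.
\item[\bf(L):] Each correspondence is compact and oriented. Disks on it satisfy $2\omega(u)=\tau I(u)$, where $I$ is the Maslov index. Its minimal Maslov number is at least three, and its fundamental group has torsion image in that of the ambient manifold.
\end{itemize}

Correspondences satisfying (L) are called \emph{admissible}. They need not be connected, and they carry gradings and relative spin structures. The objects of $\Don^\#(M_0,M_2)$ are sequences of such correspondences leading from $M_0$ to $M_2$, with diagonals also allowed as entries. The morphisms are quilted Floer cohomology classes, and $h\circ k$ means first $h$, then $k$. One puts $\Don^\#(M)=\Don^\#(\mathrm{pt},M)$.

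An embedded composition $L_{02}=L_{01}\circ L_{12}$ inherits an orientation and a relative spin structure from the exact sequence
\[
0\to TL_{02}\to TL_{01}\oplus TL_{12}\to TM_1\to0 .
\]
Its background class is shifted by $w_2(M_0)$ or $w_2(M_2)$, and the diagonals in \eqref{eq:objects} compensate for this shift. We use only two features of this construction. It is fiberwise in the tangent bundles, and twisting the structure on $L_{01}$ or $L_{12}$ by a double cover twists that on $L_{02}$ by the pulled back cover. The induced grading is normalized so that the obvious bijection of generators before and after composition preserves the degree of morphisms.

We take for granted the following foundations \cite{WWq,WWp,WWo}. They concern nondegenerate ends and strips of fixed positive width.

\begin{itemize}
\item[\bf(Q1):] For generic data on a quilted surface, the count of solutions of index zero defines a map on Floer cohomology. It is independent of the complex structure, widths and perturbation data. Gluing of surfaces composes these maps and adds Fredholm indices.
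\item[\bf(Q2):] If $u,u'$ are maps from the same quilted surface with the same seam conditions and limits, then $\Ind u-\Ind u'$ is even and
\[
2\omega(u)-2\omega(u')=\tau(\Ind u-\Ind u').
\]
\item[\bf(Q3):] Given orientations at the limits, the determinant line of $u$ is oriented by the pulled back bundles, seam conditions and relative spin structures, continuously in these data. Twisting the spin structure along one seam reverses the orientation.
\item[\bf(Q4):] For data that match across it, a diagonal seam can be erased without changing the solutions. The signs agree after the background classes on one side are shifted by $w_2$.
\end{itemize}

We also need the classical computation in a cotangent bundle \cite{Fl}; for signs see \cite{FOOO,Se}.

\begin{itemize}
\item[\bf(F):] Let $g$ be a Morse function on a closed oriented manifold $W$. The complex $CF(W,\graph dg)$ in $T^*W$ is graded by the Morse index, and a strip from $x$ to $y$ has area $g(y)-g(x)$. For any regular almost complex structure that is standard at infinity, its cohomology is $H^*(W;\Z)$.
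\end{itemize}
Here ``from $x$ to $y$'' means that $x$ is the input, and the area formula fixes our sign for the symplectic form. Strips in (F) are oriented by identifying both boundary conditions with $TW$ and giving them the same trivialization.

\section{Perturbation data associated to a Morse function}\label{sec:data}

From now on $L_{01}$ and $L_{12}$ are admissible, and $L=L_{01}\circ L_{12}$ is embedded and admissible. Put $M=M_0^-\times M_2$, $n=\dim L$, and
\[
A=(L_{01},L_{12}),\qquad B=(\Delta_{M_0},L)\quad\text{or}\quad B=(L,\Delta_{M_2}).
\]
The letters $X,Y$ stand for $A$ or $B$. Each $X$ is a pair of correspondences through a middle manifold $N_X$, whose fiber product is transverse and projects diffeomorphically onto $L$. Thus points and tangent vectors of $L$ lift uniquely to the fiber product.

\subsection{Quilted surfaces}

Let $\Sigma$ be a disk with strip-like ends whose boundary arcs are labeled by $A$ or $B$. We form a quilt from $\Sigma$, mapping to $M_2$, and its mirror image, mapping to $M_0$. Each arc labeled $X$ is joined to its mirror image by a \emph{middle strip} of width two mapping to $N_X$. We regard the first two patches as a single map $\Sigma\to M$. Four such quilts will occur:
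\begin{itemize}
\item the cylinder $Z_{XY}$, which defines the differential of $CF(X,Y)$;
\item the pair of pants $P_{XY}$, with inputs $(X,Y)$, $(Y,X)$ and output $(X,X)$, which defines composition;
\item the cap $S_X$, with one output, which defines $1_X$;
\item the cap $T_X$, with one input, which serves only to compare indices.
\end{itemize}
The constant maps from any of these quilts are exactly the points of $L$.

On an end labeled $(X,Y)$ we also fold the two middle strips along their center lines. The result is an ordinary strip in
\[
\widetilde M=M\times(N_X\times N_X^-)\times(N_Y\times N_Y^-)
\]
with boundary conditions $Q_0=\widehat X\times\Delta_{N_Y}$ and $Q_1=\widehat Y\times\Delta_{N_X}$, up to the order of the factors. Here $\widehat X$ is the product of the two entries of $X$. By unique lifting, $Q_0$ and $Q_1$ intersect cleanly in a copy of $L$.

\subsection{Floer equations}

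Choose a Morse function $f\geq0$ on $L$ that has exactly one local minimum on each component and vanishes at these points. We call them \emph{the minima}, and write $|x|$ for the Morse index. Let $H\ge0$ be a compactly supported function on $M$ which, near $L$, is the pullback of $f$ to a Weinstein neighborhood. For small $\eps>0$ the chords of $\eps H$ from $L$ to itself are nondegenerate, and are the constants at the critical points of $f$. By unique lifting the same holds for chords from $Q_0$ to $Q_1$. We define $CF(X,Y)$ using $\eps H$ if $X\ne Y$ and $2\eps H$ if $X=Y$. All four complexes are then generated by the critical points of $f$.

On $Z_{XY}$, $S_X$, and $P_{XY}$ with $X\neq Y$, we use the Hamiltonian term $\eps H\otimes\beta$ on $\Sigma$ and none on the middle strips. The one-form $\beta$ vanishes along $\partial\Sigma$, equals $dt$ or $2\,dt$ on the ends as just specified, and satisfies $d\beta\le0$. Such forms exist because the weight of the output is at least the sum of the weights of the inputs.

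Fix an almost complex structure $J_0$ that is a product over the manifolds involved. We use almost complex structures which converge to $J_0$ as $\eps\to0$. They equal $J_0$ on the compact core of each surface. On the folded ends they are generic $t$-dependent structures on $\widetilde M$, so that all Floer cylinders are regular. Finally, on $S_X$ and $P_{XY}$ we achieve regularity by adding a small generic Hamiltonian term, supported in the core, whose size we denote by $\eta$.

\begin{remark}
These data are not of product form, but they compute the same category. Locally the equation is an ordinary Floer equation for a map to a product, so the usual continuation argument compares them with product data, and orientations are transported along the homotopy. There are no $J_0$-holomorphic bubbles of Maslov index two by (L), hence none for nearby structures by Gromov compactness. All perturbations are made in compact sets, so the $C^0$ bounds for $\tau=0$ are unaffected.
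\end{remark}

Let $E(u)$ be the energy $\frac12\int|du-\eps X_H\otimes\beta|^2$, with the extra Hamiltonian term included when present. Since $H\ge0$ and $d\beta\le0$, Stokes' theorem shows that a solution whose inputs are minima and whose output is $x$ satisfies
\begin{equation}\label{eq:energy}
E(u)\le\omega(u)+2\eps f(x)+O(\eta).
\end{equation}

\subsection{Flat maps}

\begin{definition}
A map from one of our quilts is \emph{flat} if it is constant on the core and, on each end, has the form $(s,t)\mapsto\gamma(s)$ for a path $\gamma$ in $L$. Flat maps have area zero.
\end{definition}

\begin{lemma}\label{lem:index}
For small $\eps$, a flat cylinder from $x$ to $y$ has index $|y|-|x|$. If the Hamiltonian at the output is replaced by its negative, the index is $n-|y|-|x|$.
\end{lemma}

\begin{proof}
The index is the spectral flow of the Hessian of the action along the path. For $\eps=0$ the Hessian at $c\in L$ has kernel $T_cL$, by cleanness, so its other eigenvalues stay uniformly away from zero. Only the $n$ small eigenvalues can therefore contribute. At a critical point these are, to first order in $\eps$, the eigenvalues of the Hessian of the Hamiltonian restricted to $L$. The spectral flow is thus the difference of the Morse indices, and the index of $-f$ at $y$ is $n-|y|$.
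\end{proof}

\begin{lemma}\label{lem:confine}
Let $u_\nu$ be solutions on $Z_{XY}$, $S_X$ or $P_{XY}$ for which $\eps$, $\eta$ and $E(u_\nu)$ tend to zero. Then $u_\nu$ is uniformly $o(1)$-close to a flat map with the same limits. For large $\nu$ it is homotopic to that map.
\end{lemma}

\begin{proof}
There is not enough energy for a bubble. Hence every subsequence of $u_\nu$, or of translates of $u_\nu$ along an end, has a further subsequence converging locally smoothly to a $J_0$-holomorphic quilt of energy zero. Such a quilt is constant, so it is a point of $L$. Therefore $u_\nu$ is $o(1)$-close to a point of $L$ on the core, and also on each cross section of each end, uniformly. Projecting $u_\nu(s,0)$ to $L$ gives the required paths.
\end{proof}

\section{Products and identities associated to the minima}\label{sec:products}

\begin{lemma}\label{lem:constant}
Let $p$ be a minimum, $X\ne Y$ and $\eta=0$. On $S_X$ and on $P_{XY}$, the constant at $p$ is the only solution of energy zero with output $p$. It is regular and has index zero. The constant at $p$ on $T_X$ has index $n$.
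\end{lemma}

\begin{proof}
A solution of energy zero is constant on the middle strips and satisfies $du=\eps X_H(u)\otimes\beta$ on $\Sigma$. It is independent of $s$ on the outgoing end, hence equals $p$ there. Since $X_H(p)=0$, uniqueness for ordinary differential equations along paths in $\Sigma$ gives $u\equiv p$.

The linearized equation at $p$ is an equation of the same kind in the tangent spaces. Its seam conditions are linear Lagrangian subspaces, and its Hamiltonian is the quadratic part of $H$, which is nonnegative. An element $\xi$ of the kernel decays exponentially, so it has area zero by Stokes' theorem. By \eqref{eq:energy} it has energy zero, and then $\xi=0$ by the previous paragraph.

Let $s,t,m_{XY},m_{XX}$ be the indices of the constant at $p$ on $S_X$, $T_X$, $P_{XY}$, $P_{XX}$. They do not depend on the positive weights at the ends. Gluing $S_X$ to an input of $P_{XX}$ gives a cylinder. Gluing $T_X$ to the output of a pair of pants gives a cylinder with two inputs. The latter is a cylinder with one input and one output, in which the Hamiltonian at the output is negated. So Lemma~\ref{lem:index} gives
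\[
s+m_{XX}=0,\qquad m_{XX}+t=n=m_{XY}+t .
\]
Thus $s+m_{XY}=0$. Both terms are nonpositive because the kernels vanish. Hence both are zero, the cokernels vanish as well, and $t=n$.
\end{proof}

Gluing in flat cylinders, we obtain the indices of other flat maps. A flat map with output $x$, on $S_X$ or on $P_{XY}$ with minima as inputs, has index $|x|$. The constant at $x$ on $T_X$ has index $n-|x|$.

\begin{lemma}\label{lem:rigid}
Let $X\ne Y$. Suppose that $u$ is a solution of index zero on $S_X$ or $P_{XY}$, or of index one on $Z_{XY}$, and that all its inputs are minima. If $\eps$ and $\eta$ are small, then $u$ is uniformly close and homotopic to a flat map.
\end{lemma}

\begin{proof}
Let $x$ be the output. By \eqref{eq:energy} and Lemma~\ref{lem:confine}, it suffices to show that $\omega(u)\le0$. We use (Q2) in each case.

On $S_X$, comparison with the constant at $x$ gives $2\omega(u)=-\tau|x|$.

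On $Z_{XY}$ one seam is labeled $L$, so the input and $x$ lie in the same component of $L$. Comparison with a flat cylinder shows that $|x|$ is odd and that $2\omega(u)=\tau(1-|x|)$.

On $P_{XY}$ the two inputs are connected by seams labeled $L$, either directly or through the output. So they are the same minimum $p$. Glue the constant at $x$ on $T_X$ to the output of $u$. The resulting map has area $\omega(u)$ and index $n-|x|$. The constant at $p$ on the same surface has area zero and index $n$. Hence $2\omega(u)=-\tau|x|$.
\end{proof}

\begin{proposition}\label{prop:products}
Let $X\ne Y$. If $\eps$ is small and $\eta$ is small depending on $\eps$, then the identity and the product $CF(X,Y)\otimes CF(Y,X)\to CF(X,X)$ satisfy
\[
1_X=\sum_p\pm p,\qquad p\circ p=\pm p,\qquad p\circ p'=0\quad(p\ne p')
\]
on the chain level, where $p,p'$ range over the minima.\footnote{If generators are replaced by orientation lines, as in \cite[Section 4]{WW}, each coefficient $\pm1$ is to be read as an isomorphism of these lines.}
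\end{proposition}

\begin{proof}
Let $u$ be a solution contributing to one of these expressions, with output $x$. By Lemma~\ref{lem:rigid} it is homotopic to a flat map. So $\omega(u)=0$, all its limits lie in one component of $L$, and $|x|=\Ind u=0$. All limits are therefore the same minimum $p$, and \eqref{eq:energy} gives $E(u)=O(\eta)$.

Now fix $\eps$ and let $\eta\to0$. There is no energy for breaking or bubbling, so these solutions converge to a solution of energy zero with output $p$. By Lemma~\ref{lem:constant} this is the constant, which is regular of index zero. By the implicit function theorem there is exactly one solution for each $p$ when $\eta$ is small.
\end{proof}

\section{Cocycles associated to the minima}\label{sec:cocycles}

\begin{proposition}\label{prop:cocycle}
If $X\ne Y$ and $\eps$ is small, then every minimum $p$ is a cocycle in $CF(X,Y)$.
\end{proposition}

\begin{proof}
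Let $C$ be the component of $Q_0\cap Q_1\cong L$ containing $p$. By Lemma~\ref{lem:rigid}, the folded strips counted in $\partial p$ lie in any given neighborhood of $C$ once $\eps$ is small. They end at critical points $y\in C$ with $|y|=1$. We will identify them with strips in a cotangent bundle.

\smallskip
\emph{Step 1: The model.} Since the intersection is clean, there is a splitting
\[
T\widetilde M|_C=(TC\oplus T^*C)\oplus(E\oplus E^*)
\]
with $TQ_0=TC\oplus E$ and $TQ_1=TC\oplus E^*$. For a definite symmetric form $h:E\to E^*$, the Lagrangian subbundle $F=T^*C\oplus\graph h$ is transverse to both. Choose a Weinstein neighborhood of $Q_0$ near $C$ whose fibers are tangent to $F$ along $C$. In it, $Q_1$ is the graph of $dg$ for a function $g$ that is Morse-Bott along $C$ with definite normal Hessian. We choose the sign of $h$ so that $C$ is a minimum of $g$.

Let $W$ be the double of a small closed tubular neighborhood of $C$ in $Q_0$, or $W=C$ if $E=0$. Extend $g$ to the second half of $W$ so that it increases towards the second copy of $C$, and perturb it to be Morse there. The new critical points have positive index.

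Next, remove the Hamiltonian term from the Floer equation by applying its flow. This replaces $Q_1$ near $C$ by the graph of $dg_\eps$, where $g_\eps\to g$ as $\eps\to0$. We extend $g_\eps$ to $W$ by cutting off $g_\eps-g$ away from $C$. The critical points of $g_\eps$ near $C$ are our generators $x\in C$. Comparing Lemma~\ref{lem:index} with (F), we see that their Morse indices are $|x|$ plus a constant. The constant is zero, because $g_\eps$ has a local minimum near $C$.

Thus $p$ is the only generator of degree zero in $CF(W,\graph dg_\eps)$. Since $H^0(W;\Z)\neq0$, it follows from (F) that $p$ is a cocycle in this complex.

\smallskip
\emph{Step 2: The strips.} Fix a small neighborhood $U$ of $C$ on which the two pictures are identified. On $T^*W$ use almost complex structures that agree with those of $\widetilde M$ on $\overline U$, are generic elsewhere, and converge as $\eps\to0$. A strip in $T^*W$ from $p$ to $y\in C$ has energy $g_\eps(y)-g_\eps(p)$, which tends to zero. As in Lemma~\ref{lem:confine}, its cross sections are uniformly close to points of $W\cap\graph dg$. Since it starts in $C$, it stays in $U$. So the strips from $p$ to $y$ in $\widetilde M$ and in $T^*W$ are the same. This proves the proposition modulo two.

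\smallskip
\emph{Step 3: The signs.} Each of these strips has a quilt sign and a cotangent sign. Their ratio $\sigma$ compares two orientations of the same determinant line, so it is invariant under homotopy in $U$. It is therefore a function of a path $\alpha$ from $p$ to $y$ in $C$. It remains to show that $\sigma$ does not change when a loop $\gamma$ based at $p$ is inserted at the start of $\alpha$.

Both orientations are determined by \emph{linear data} along the path. These consist of the symplectic bundles $V_k=TM_k$ and the oriented Lagrangian subbundles $\Lambda_{01}=TL_{01}$, $\Lambda_{12}=TL_{12}$, with transverse composition and with relative spin structures. Indeed, the seam conditions of $B$ and their structures are built fiberwise from these data. The identification $TQ_1\cong TQ_0$ used in (F) is the projection along $F$, and the complements $F$ giving a positive normal Hessian form a convex set. So it suffices to deform the linear data along $\gamma$ to constant ones, keeping the base point fixed.

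If $n=0$ there is nothing to prove. The case $n=1$ does not occur: an embedded circle with torsion class in an oriented surface bounds a disk of positive area and Maslov index two, contrary to (L). So let $n\ge2$, and write $\dim V_k=2n_k$, so that $n=n_0+n_2$.

Trivialize the $V_k$ along $\gamma$. The loops $\Lambda_{01}$ and $\Lambda_{12}$ are oriented, so they have even Maslov indices. Changing the trivialization of a nonzero $V_k$ shifts the adjacent Maslov indices by an arbitrary even number. As $V_0$ or $V_2$ is nonzero, we can make both indices vanish. Then $(\Lambda_{01},\Lambda_{12})$ is a contractible loop in a product of two Lagrangian Grassmannians.

A pair in this product fails to compose transversely exactly when both subspaces contain a common line of $V_1$. Containing a given line is a condition of codimension $m$ on a Lagrangian subspace of dimension $m$. So the bad pairs have codimension at least
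\[
(n_0+n_1)+(n_1+n_2)-(2n_1-1)=n+1\ge3 .
\]
A generic contraction avoids them, and we may assume that all bundles are constant along $\gamma$.

Finally, trivialize the background classes along $\gamma$. The spin structure on each of $\Lambda_{01}$, $\Lambda_{12}$ is then either constant or twisted. Removing a twist also changes the induced structure on the seam labeled $L$. By (Q3) this reverses the quilt orientation twice, and it does not affect the cotangent orientation. We arrive at constant data without changing $\sigma$.

Hence the coefficient of $y$ in $\partial p$ agrees up to sign with the corresponding coefficient in $T^*W$, which is zero.
\end{proof}

\section{Functors associated to embedded compositions}\label{sec:functors}

\begin{theorem}\label{thm:main}
Let $M_0,M_1,M_2$ satisfy {\rm(M)}. Let $L_{01}$ and $L_{12}$ be admissible correspondences whose composition $L_{02}=L_{01}\circ L_{12}$ is embedded and admissible. Then, with the induced structures on $L_{02}$ and with integer coefficients, there are isomorphisms of degree zero
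\[
L_{01}\#L_{12}\cong\Delta_{M_0}\#L_{02}\cong L_{02}\#\Delta_{M_2}
\qquad\text{in }\Don^\#(M_0,M_2).
\]
\end{theorem}

\begin{proof}
Take either choice of $B$, and let $\phi\in CF(A,B)$ be the sum of the minima. By Proposition~\ref{prop:products} there are signed sums of the minima $\psi,\psi'\in CF(B,A)$ with
\[
\phi\circ\psi=1_A,\qquad\psi'\circ\phi=1_B .
\]
All three cochains are closed by Proposition~\ref{prop:cocycle}. So $[\phi]$ has a right and a left inverse, and is an isomorphism. The minima have degree zero in $\Hom(B,B)$, since they occur in $1_B$. By the normalization of the induced grading they also have degree zero in $\Hom(A,B)$.
\end{proof}

To pass to functors, recall that concatenation extends to morphisms. The class $h\#k$ is defined by the quilted pair of pants in which every seam runs from one of the inputs to the output. It satisfies
\begin{gather*}
(h\#k)\circ(h'\#k')=(-1)^{|k||h'|}(h\circ h')\#(k\circ k'),\\
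1\#1=1,\qquad (h\#k)\#l=h\#(k\#l).
\end{gather*}
These identities follow from (Q1), since in each of them the two sides glue to the same quilt: a sphere with five, one and four ends, respectively.

For any sequence $X$ of correspondences, the functor $\Phi(X)$ sends an object $\ul K$ to $\ul K\#X$ and a morphism $h$ to $h\#1_X$. Gluing in the cap for $1_X$ recovers the quilt used to define it in \cite{WW}. The identities above give $\Phi(X)\circ\Phi(X')=\Phi(X\#X')$. Let $\Psi_{M_k}$ denote the functor that shifts relative spin structures by $w_2(M_k)$. It is the identity if $M_k$ is spin.

\begin{corollary}\label{cor:functors}
In the situation of Theorem~\ref{thm:main}, there are isomorphisms of functors $\Don^\#(M_0)\to\Don^\#(M_2)$,
\[
\Phi(L_{01})\circ\Phi(L_{12})\;\cong\;\Psi_{M_0}\circ\Phi(L_{02})\;\cong\;\Phi(L_{02})\circ\Psi_{M_2}.
\]
\end{corollary}

\begin{proof}
Let $\phi:A\to B$ be the isomorphism just constructed. The morphisms $1_{\ul K}\#\phi$ have inverses $1_{\ul K}\#\phi^{-1}$. They are natural, since for $h:\ul K\to\ul K'$ we have
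\[
(h\#1_A)\circ(1_{\ul K'}\#\phi)=h\#\phi=(1_{\ul K}\#\phi)\circ(h\#1_B).
\]
Thus $\Phi(A)\cong\Phi(B)$, and it remains to see that $\Phi(\Delta)\cong\Psi$. For this we erase seams, as suggested in \cite[Section 5.1]{WW}.

By (Q4), every morphism space from $\ul K\#\Delta$ or $\Psi\ul K$ to $\ul K'\#\Delta$ or $\Psi\ul K'$ is identified with $\Hom(\Psi\ul K,\Psi\ul K')$. Erasing turns pairs of pants into pairs of pants and caps into caps, so these identifications preserve compositions and identities. It turns the quilt defining $\Phi(\Delta)$ on morphisms into a quilted strip, whose invariant is the identity. The morphisms $\ul K\#\Delta\to\Psi\ul K$ that correspond to identities therefore form a natural isomorphism.
\end{proof}

\begin{remark}
\begin{enumerate}
\item For spin manifolds the same erasing argument gives $\Delta\#X\cong X\cong X\#\Delta$ for every sequence $X$. Together with the identities for $\#$, this shows that spin manifolds satisfying (M) and the categories $\Don^\#(M_0,M_1)$ form a $2$-category with weak identities. The assignments $X\mapsto\Phi(X)$ and $k\mapsto1\#k$ give the categorification $2$-functor of \cite[Section 8]{WW}. In this $2$-category, Theorem~\ref{thm:main} reads $L_{01}\#L_{12}\cong L_{01}\circ L_{12}$.
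\item Composing with $1\#\phi\#1$ shows that the quilted Floer cohomology of an admissible sequence is invariant under embedded admissible composition. Strip shrinking \cite{WWs} also matches the individual Floer trajectories before and after composition. Our argument gives no such matching, and none is needed for \eqref{eq:functors} or \eqref{eq:objects}.
\end{enumerate}
\end{remark}

\end{document}
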